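\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\subset}{\subseteq}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\hf}{\mathsf{HF}}

\title{A short proof of the hypergraph bandwidth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35 (primary), 05C45, 05C65, 05C70 (secondary)}
\keywords{Hamilton cycles, hypergraphs, blow-ups}

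\begin{document}

\begin{abstract}
Lang and Sanhueza-Matamala proved that an $n$-vertex hypergraph which robustly admits a Hamilton framework contains every spanning blow-up of a cycle with clusters of size at most $(\log\log n)^c$, and likewise for powers of cycles.
We give a short, self-contained proof of this theorem.
The host graph is split greedily into a chain of blow-ups, each of which is then filled by one application of Hall's theorem.
The argument allows clusters of size $(\log n)^c$, which confirms a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Conditions that force a subgraph often force its blow-ups as well.
For hypergraphs of fixed order, this is a consequence of a theorem of Erd\H{o}s~\cite{Erd64}.
For Hamilton cycles in graphs and their powers, it is the subject of the Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST09}.
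Lang and Sanhueza-Matamala~\cite{LS24} obtained a spanning result of this kind for hypergraphs.
The purpose of this paper is to give a simpler proof of their theorem.

Let $2\le k\le t$.
The \emph{$(t-k+1)$st power of a $k$-uniform cycle} is a $k$-uniform hypergraph (\emph{$k$-graph}) on a cyclically ordered set, whose edges are the $k$-sets that lie within $t$ consecutive vertices.
To form a \emph{blow-up} of a $k$-graph, substitute disjoint sets, called \emph{clusters}, for its vertices and complete $k$-partite $k$-graphs for its edges.
We write $\delta_d(G)$ for the least number of edges of $G$ that contain a given set of $d$ vertices.
In terms of the threshold $\delta_d^{\hf}(k,t)$ for Hamilton frameworks, which is recalled in \S\ref{sec:framework}, the minimum degree form of the result reads as follows.

\begin{theorem}[Hypergraph Bandwidth Theorem]\label{thm:degree}
Given $1\le d<k\le t$ and $\eps>0$, there is $c>0$ such that the following holds for all large $n$.
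If $G$ is an $n$-vertex $k$-graph with
\[
\delta_d(G)\ge \big(\delta_d^{\hf}(k,t)+\eps\big)\tbinom{n-d}{k-d},
\]
then $G$ contains every $n$-vertex blow-up of the $(t-k+1)$st power of a $k$-uniform cycle whose clusters have size at most $(\log n)^c$.
\end{theorem}

Our contribution has three aspects.
\begin{itemize}
\item We prove the general form of the theorem~\cite[Theorem 3.5]{LS24} under its original hypotheses (Theorem~\ref{thm:main}), and deduce Theorem~\ref{thm:degree} from it.
\item The proof of Theorem~\ref{thm:main} quotes only Hall's theorem and the inequalities of Markov, Chebyshev and Jensen. It needs no form of regularity.
\item The bound on the clusters improves from $(\log\log n)^c$ to $(\log n)^c$. This was conjectured in~\cite[\S12]{LS24}, and random hypergraphs show that it is optimal up to the value of $c$.
\end{itemize}

\subsection*{Organisation of the paper}
Related work is discussed in \S\ref{sec:background}.
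In \S\ref{sec:framework} we state the general theorem and compare our method with the original one.
In \S\ref{sec:steps} we reduce the theorem to two propositions, which are proved in \S\ref{sec:chains} and \S\ref{sec:allocation}.
Some remarks follow in \S\ref{sec:conclusion}.
The routine deduction of Theorem~\ref{thm:degree} is in Appendix~\ref{sec:inheritance}.

\section{Background}\label{sec:background}

\subsection*{Graphs}
Dirac~\cite{Dir52} determined the minimum degree that forces a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS98} did the same for its powers in large graphs.
Asymptotically the same degree forces all spanning graphs of the corresponding chromatic number that have bounded degree and sublinear bandwidth~\cite{BST09}; see~\cite{LS23} for more general host graphs.
Spanning blow-ups with nearly equal clusters of order $\log n$ were found by Lang and Sanhueza-Matamala~\cite{LS24b} for cycles, and recently by Wang and Wei~\cite{WW26} for powers of cycles.
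The proof in~\cite{WW26} also avoids regularity, but relies on common neighbourhoods in graphs of large minimum degree.

\subsection*{Hypergraphs}
The approach of~\cite{LS24} is to cover the host graph with complete blow-ups of small hypergraphs, an idea that originates in Lang's work on tilings~\cite{Lan23}.
Versions of it have been used for spanning spheres~\cite{ILM24} and Hamilton $\ell$-cycles~\cite{LS25,LR25}.
The theorem itself has been applied to spanning surfaces~\cite{ALLR25} and to Hamilton cycles in uniformly dense $3$-graphs~\cite{LWZ26,Shu26}.
We are not aware of an earlier proof other than the original one.

\section{Hamilton frameworks}\label{sec:framework}

The definitions in this section are those of~\cite{LS24}.

\subsection{Necessary conditions}
A $t$-graph $R$ is \emph{connected} if it has no isolated vertex and any two edges are joined by a sequence of edges in which consecutive members share $t-1$ vertices.
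A \emph{component} is a maximal connected subgraph.
A \emph{perfect fractional matching} assigns non-negative weights to the edges so that the weights at each vertex sum to $1$.
A \emph{closed walk of order $\ell$} is a sequence $(x_i)_{i\in\ZZ}$ with $x_{i+\ell}=x_i$ in which any $t$ consecutive terms form an edge.
If $R$ has a closed walk of order $1 \bmod t$, then it is \emph{aperiodic}.

\begin{definition}[Hamilton framework]
Let $\sP$ be a family of $s$-vertex $t$-graphs.
A \emph{Hamilton framework} for $\sP$ assigns to each $R\in\sP$ a spanning subgraph $F(R)$ such that
\begin{enumerate}[(F1)]
\item\label{F1} $F(R)$ is a component of $R$,
\item\label{F2} $F(R)$ has a perfect fractional matching,
\item\label{F3} $F(R)$ is aperiodic, and
\item\label{F4} $F(R)\cup F(R')$ is connected if $R,R'\in\sP$ are induced on two different $s$-sets of one $(s+1)$-vertex $t$-graph.
\end{enumerate}
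\end{definition}

For a $k$-graph $G$, let $K_t(G)$ be the $t$-graph on $V(G)$ formed by the $t$-vertex cliques of $G$.
The threshold $\delta_d^{\hf}(k,t)$ is the infimum of those $\delta\in[0,1]$ for which, given any $\eps>0$ and any sufficiently large $s$, the family of all $K_t(G)$ with $|V(G)|=s$ and $\delta_d(G)\ge(\delta+\eps)\binom{s-d}{k-d}$ has a Hamilton framework.

\subsection{Sufficient conditions}
The general theorem asks that most small induced subgraphs belong to a family with a Hamilton framework.

\begin{definition}[Robustness]
Let $s\ge 2t$.
An $n$-vertex $t$-graph $K$ satisfies $\sP$ \emph{$s$-robustly} if each set of $2t$ vertices lies in at least $(1-1/s^2)\binom{n-2t}{s-2t}$ sets $S$ of size $s$ with $K[S]\in\sP$.
\end{definition}

\begin{theorem}[General Hypergraph Bandwidth Theorem]\label{thm:main}
Let $2\le k\le t$, $s\ge 2t$ and $c=1/(50s)$, and let $n$ be sufficiently large in terms of $s$.
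Suppose that $\sP$ is a family of $s$-vertex $t$-graphs with a Hamilton framework, and that $G$ is an $n$-vertex $k$-graph for which $K_t(G)$ satisfies $\sP$ $s$-robustly.
Then $G$ contains every $n$-vertex blow-up of the $(t-k+1)$st power of a $k$-uniform cycle whose clusters have size at most $(\log n)^c$.
\end{theorem}

\subsection{Methodology}
We keep the overall plan of~\cite{LS24}, which is to cover the host graph with blow-ups and to allocate a segment of the guest graph to each of them at random.
Exceptional vertices, and the borrowing of vertices from large blow-ups to build small ones, also come from that paper.
Blow-ups arranged along a path appear in the work of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILM24}.
The simplification is due to three changes.

First, we fold the guest cycle in half, so that it can be embedded along a path of blow-ups.
It then never has to return to a prescribed ordering of an edge.
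This removes the directed setting and the search for consistent orientations~\cite[\S\S5, 11]{LS24}.

Secondly, we choose the blow-ups one at a time, while a potential function ensures that the uncovered vertices continue to satisfy the hypothesis.
This replaces the tilings with regular tuples in~\cite[\S7]{LS24}.
It also lets us put some spare weight on every edge of a reduced graph, so that the hypothesis need not be boosted.
Each blow-up is connected to the previous one through its many extensions, rather than through subsets of its clusters, and this saves a logarithm.

Thirdly, the random allocation gives each guest vertex a list of at most two clusters, and Hall's theorem makes the final choice.
This replaces the lattices, auxiliary Hamilton cycles, Markov chains and buffers of~\cite[\S\S9, 10]{LS24}.

Several ingredients are known from other contexts.
The description of walks by ordered edges and permutations in \S\ref{sec:states} follows Sankar~\cite{San24}.
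Lemma~\ref{lem:box} is a standard counting form of Erd\H{o}s' theorem~\cite{Erd64}.
The use of Markov's inequality in Lemma~\ref{lem:tile} is a simple case of the connection between fractional matchings and small deviations~\cite{AFH12,FJ19}.
Exponential potentials are familiar from derandomisation~\cite{AS16}, and completing an embedding by a matching is familiar from the Blow-up Lemma~\cite{KSS97}.

\subsection{Notation}
Throughout \S\S\ref{sec:steps}--\ref{sec:allocation}, we fix $G$ and $\sP$ as in Theorem~\ref{thm:main} and a Hamilton framework $F$ for $\sP$. We set
\[
K=K_t(G),\qquad V=V(G),\qquad h=\lfloor(\log n)^{1/(50s)}\rfloor,\qquad b=2th.
\]
Asymptotic notation refers to $n\to\infty$, and all implied constants depend only on $s$ and $t$.
For a real function $w$ and a set $X$, we put $w(X)=\sum_{x\in X}w(x)$.
A collection of $t$ disjoint subsets of $V$ is \emph{complete} if all its transversals are edges of $K$.

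\section{Main steps of the proof}\label{sec:steps}

\subsection{Covering with a chain}
We work with blow-ups whose cluster sizes come from a weighting that is large on every edge.

\begin{definition}[Block]
Let $M\ge h^6$.
An \emph{$M$-block} consists of a connected aperiodic $t$-graph $R$ on at most $3s$ vertices, its \emph{reduced graph}, and disjoint \emph{clusters} $V_i\subset V$ for $i\in V(R)$, such that
\begin{enumerate}[(B1)]
\item\label{B1} $(V_i)_{i\in e}$ is complete for every $e\in R$, and
\item\label{B2} there are reals $\omega(e)\in[M,2hM]$, $e\in R$, with $|V_i|=\sum_{e\ni i}\omega(e)\pm M/h$ for all $i$.
\end{enumerate}
A block may also have one \emph{exceptional vertex} $v$ outside its clusters. In that case we require that
\begin{enumerate}[(B1)]\setcounter{enumi}{2}
\item\label{B3} for some $e^*\in R$ and $i^*\in e^*$, the collection $(V_i)_{i\in e^*}$ stays complete when $V_{i^*}$ is replaced by $\{v\}$.
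\end{enumerate}
The block is \emph{exact} if \ref{B2} holds without the error term.
\end{definition}

A \emph{block} is an $M$-block for some $M\ge h^6$, and we use the same letter for a block and its vertex set.
Two disjoint blocks with clusters $V_i$ and $V'_i$ are \emph{linked} if their reduced graphs have edges $i_1\dots i_t$ and $i'_1\dots i'_t$, respectively, such that $(V_{i_j}\cup V'_{i'_j})_{j\in[t]}$ is complete.
A \emph{chain} is a sequence of disjoint blocks in which consecutive blocks are linked.

\begin{proposition}[Blow-up chain]\label{pro:chain}
There is a chain that covers $V$.
\end{proposition}

\subsection{Allocation}\label{sec:states}
A \emph{state} of a $t$-graph $R$ is a bijection from $\ZZ_t$ to an edge of $R$.
Two states are \emph{adjacent} if they differ in at most one coordinate.
The components of the resulting graph on the states are called \emph{classes}.

\begin{lemma}[States]\label{lem:states}
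Let $R$ be a connected aperiodic $t$-graph with a class $\cC$ and an edge $e$.
Then $\cC$ contains a state with image $e$.
If $\phi$ is chosen uniformly among these states, then $\phi(j)$ is uniform on $e$ for each $j\in\ZZ_t$.
\end{lemma}

A \emph{band} is a $t$-graph on an interval of integers, with a vertex colouring by $\ZZ_t$, such that each edge receives all $t$ colours and any two vertices of an edge differ by at most $b$.
When a band is embedded into a block, a vertex of colour $j$ is said to \emph{follow} the state $\phi$ if it is mapped into $V_{\phi(j)}$.

\begin{proposition}[Band allocation]\label{pro:allocation}
Let $B$ be obtained from a block by deleting at most $h^2$ vertices from its clusters.
Let $\alpha$ and $\beta$ be states in the same class of the reduced graph.
Then every band on $|B|$ vertices has an embedding into $K[B]$ in which the first $b$ vertices follow $\alpha$ and the last $b$ vertices follow $\beta$.
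\end{proposition}

We prove Proposition~\ref{pro:chain} in \S\ref{sec:chains}, and the other two statements in \S\ref{sec:allocation}.

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_1,\dots,H_L$ be the non-empty clusters of the guest graph in cyclic order.
Let $H$ be the $t$-graph formed by the transversals of any $t$ cyclically consecutive clusters.
Each edge of the guest graph lies in an edge of $H$, so it suffices to embed $H$ into $K$.
Take a chain $B_1,\dots,B_r$ that covers $V$, with reduced graphs $R_1,\dots,R_r$.

We first deal with the residue of $L$ modulo $t$.
Traversing a shortest closed walk of order $1\bmod t$ between $1$ and $t$ times gives a closed walk $(x_i)$ in $R_1$ of order $\ell\equiv L\bmod t$.
Since $R_1$ has at most $3s$ vertices, we have $\ell=O(1)$.
Put $p=L-\ell$, which is divisible by $t$.
For $i\in[\ell]$, map $H_{p+i}$ to unused vertices in the cluster of $x_i$, and delete these images from $B_1$.
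This deletes at most $\ell h\le h^2$ vertices.
Let $\alpha_1$ be the state with $\alpha_1(j)=x_j$ for $1\le j\le t$.

Let $J=H[H_1\cup\dots\cup H_p]$.
Give the vertices of $H_i$ the colour $i\bmod t$, and number the vertices of $J$ cluster by cluster in the order
\[
H_1,\ H_p,\ H_2,\ H_{p-1},\ H_3,\ \dots.
\]
Here $H_i$ and $H_{i+1}$ are at most two places apart, so $J$ is a band.
Cut it into consecutive intervals $J_1,\dots,J_r$ of sizes $|B_1|,\dots,|B_r|$.

Suppose that a state $\alpha_i$ of $R_i$ has been defined, where $i<r$.
The link between $B_i$ and $B_{i+1}$ provides a bijection $\iota$ from an edge $e\in R_i$ to an edge of $R_{i+1}$.
By Lemma~\ref{lem:states}, the class of $\alpha_i$ contains a state $\beta_i$ with image $e$.
We put $\alpha_{i+1}=\iota\circ\beta_i$, and at the end $\beta_r=\alpha_r$.
Now embed each $J_i$ into $B_i$ by Proposition~\ref{pro:allocation}, using the states $\alpha_i$ and $\beta_i$.

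Two kinds of edges remain to be checked.
An edge of $J$ that meets both $J_i$ and $J_{i+1}$ lies within the last $b$ vertices of $J_i$ and the first $b$ vertices of $J_{i+1}$.
Its vertex of colour $j$ is thus mapped to the cluster of $\beta_i(j)$ or to that of $\iota(\beta_i(j))$, and the link shows that its image is in $K$.
An edge of $H$ outside $J$ is a transversal of $t$ consecutive clusters of the sequence
\[
H_{p-t+1},\dots,H_p,\quad H_{p+1},\dots,H_{p+\ell},\quad H_1,\dots,H_t.
\]
The first $t$ and the last $t$ of these clusters lie among the first $b$ vertices of $J$, and so they follow $\alpha_1$.
Hence the sequence is mapped along $x_1,\dots,x_t,\,x_1,\dots,x_\ell,\,x_1,\dots,x_t$.
Any $t$ consecutive terms of this form an edge of $R_1$, and we are done by \ref{B1}.
\end{proof}

\section{Blow-up chains}\label{sec:chains}

In this section we prove Proposition~\ref{pro:chain}.
Throughout, $M\in\{h^6,h^9\}$ and $\eta=\exp(-h^{12s})=n^{-o(1)}$.

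A tuple $x\in V^s$ is \emph{good} if its entries form an $s$-set $S$ with $K[S]\in\sP$, and \emph{bad} otherwise.
For good $x$ we write $F(x)=F(K[S])$.
The \emph{type} of $x$ is the $t$-graph on $[s]$ that is carried to $F(x)$ by $i\mapsto x_i$.
We say that $x$ \emph{reaches} $y\in V^s$ if all the \emph{hybrids}
\[
(y_1,\dots,y_i,x_{i+1},\dots,x_s),\qquad 0\le i\le s,
\]
are good.

For $U\subset V$ and a tuple $z$ of four distinct vertices of $V$, let $f_z(U)$ be the probability that $(z,y)$ is bad when $y\in U^{s-4}$ is uniformly random.
Put $f(U)=\max_z f_z(U)$.
Then
\begin{equation}\label{eq:f}
f(V)\le 1/s^2+o(1)\qquad\text{and}\qquad f(U')\le (|U|/|U'|)^s f(U)\quad\text{for non-empty } U'\subset U.
\end{equation}
The first bound follows from robustness by averaging over the $2t$-sets that contain $z$, and the second is immediate.
We call $U$ \emph{rich} if $|U|\ge\sqrt n$ and $f(U)\le1.01/s^2$.

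\begin{definition}[Tile]
An \emph{$M$-tile} is an exact $M$-block without exceptional vertex, whose reduced graph $R$ has vertex set $[s]$ and whose clusters have sizes $|V_i|=hM+M\deg_R(i)$.
A tuple $x\in V^s$ \emph{extends} the tile if all tuples in $\prod_i(V_i\cup\{x_i\})$ are good and of type $R$.
The tile is \emph{open} in $U$ if at least $\eta|U|^s$ tuples of $U^s$ both extend it and reach at least $\frac35|U|^s$ tuples of $U^s$.
\end{definition}

The chain is built with three lemmata.
They find a tile, connect it to the previous tile, and control the set of uncovered vertices.

\begin{lemma}[Light tiles]\label{lem:tile}
Let $U$ be rich, and let $w\colon U\to[-s,s]$ satisfy $w(U)=0$.
Then there is an $M$-tile $T\subset U$ with $w(T)\le O(M)$ that is open in every set obtained from $U$ by deleting at most $\log n$ vertices.
\end{lemma}

\begin{lemma}[Connecting tiles]\label{lem:connect}
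Let $U$ be rich and $v\in U$.
Let $T$ and $T'$ be tiles that are disjoint from $U$ and open in $U$.
Then there is an exact $M$-block $C\subset U$ with $O(M)$ vertices and exceptional vertex $v$ that is linked to both $T$ and $T'$.
\end{lemma}

Let $\lambda=(\log n)^2$ and $\Psi(U)=\lambda^{-1}\log\sum_z e^{\lambda f_z(U)}$.
The sum has at most $n^4$ terms, so
\begin{equation}\label{eq:Psi}
f(U)\le\Psi(U)\le f(U)+4/\log n.
\end{equation}

\begin{lemma}[Potential]\label{lem:potential}
For every $U\subset V$ with $|U|\ge\sqrt n$, there is $w\colon U\to[-s,s]$ with $w(U)=0$ such that all $X\subset U$ with $|X|\le\log n$ satisfy
\[
\Psi(U\sm X)\le\Psi(U)+\frac{w(X)+1}{|U|}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:chain}]
Apply Lemma~\ref{lem:tile} to $V$ with $w=0$ to obtain an $h^9$-tile $T_0$.
We grow two chains from $T_0$.
For each of them we maintain a last tile $T$ and a set $U$ of available vertices, starting with $T=T_0$ and $U=V\sm T_0$.
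Given $M$ and $w$, a \emph{round} consists of the following.
\begin{enumerate}[(1)]
\item Find an $M$-tile $T'\subset U$ by Lemma~\ref{lem:tile}.
\item Choose $v\in U\sm T'$, and apply Lemma~\ref{lem:connect} in $U\sm T'$ to find an $M$-block $C\ni v$ linked to $T$ and $T'$.
\item Append $C,T'$ to the chain. Delete from $U$ a set $X\supseteq T'\cup C$ of at most $h^{18}$ vertices.
\end{enumerate}
A round can be carried out whenever
\begin{equation}\label{eq:round}
|U|\ge n/\log n\qquad\text{and}\qquad f(U)\le1.005/s^2.
\end{equation}
Indeed, $U$ and $U\sm T'$ are then rich by \eqref{eq:f}.
Moreover, $T$ and $T'$ are open in $U\sm T'$, because at most $2h^{18}\le\log n$ vertices have been deleted since either of them was found.

\medskip\noindent\emph{Step 1: Covering most vertices.}
Perform rounds with $M=h^9$ for as long as $|U|\ge n/\log n$.
In each round take $w$ from Lemma~\ref{lem:potential}, choose $v$ arbitrarily and let $X=T'\cup C$.
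Then $w(X)\le O(M)$ and $|X|\ge hM$, so
\[
\Psi(U\sm X)-\Psi(U)\le O(1/h)\,\frac{|X|}{|U|}\le O(1/h)\log\frac{|U|}{|U\sm X|}.
\]
These bounds telescope.
While $|U|\ge n/\log n$, it follows from \eqref{eq:f} and \eqref{eq:Psi} that
\[
f(U)\le\Psi(U)\le\Psi(V\sm T_0)+O\Big(\frac{\log\log n}{h}\Big)\le\frac1{s^2}+o(1).
\]
So \eqref{eq:round} holds before every round.
We obtain a chain of exact $h^9$-blocks, which we call \emph{old}, that covers all of $V$ except for a set $W$ of fewer than $n/\log n$ vertices.

\medskip\noindent\emph{Step 2: Covering the rest.}
Start again from $T=T_0$ and $U=V\sm T_0$.
Perform rounds with $M=h^6$ and $w=0$ for as long as $U$ meets $W$.
In each round choose $v\in W$, unless $T'$ already contains $U\cap W$.
Let $X$ consist of $T'\cup C$ and all old blocks that meet $T'\cup C$.
Since $|T'\cup C|=O(h^7)$ and old blocks have $O(h^{10})$ vertices, we have $|X|\le h^{18}$.
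Every round covers a new vertex of $W$.
Hence at most $h^{18}|W|=o(n)$ vertices are deleted in these rounds, and \eqref{eq:round} holds throughout by \eqref{eq:f}.
A vertex of $W$ leaves $U$ only when it is covered, so the second chain covers $W$.

Finally, remove the vertices of the new blocks from the old blocks.
An old block is met in at most one round of Step 2, and so it loses $O(h^7)\le h^9/h$ vertices.
As it was exact, it is still an $h^9$-block, possibly without its exceptional vertex.
All links are preserved.
The two chains now share only $T_0$, and together they form a chain that covers $V$.
\end{proof}

\subsection{Finding tiles}
Both tiles and connections come from the following count. Put $m=h^{11}-1$.

\begin{lemma}[Boxes]\label{lem:box}
Let $q\le3s$, $|U|\ge\sqrt n$ and $\delta\ge\eta^3$.
For every $\cF\subset U^q$ with $|\cF|\ge\delta|U|^q$, there are disjoint $m$-sets $A_1,\dots,A_q\subset U$ such that $\prod_i(A_i\cup\{x_i\})\subset\cF$ for at least $\frac12\delta^{(m+1)^q}|U|^q$ tuples $x\in U^q$.
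\end{lemma}

\begin{proof}
Fill $q$ rows with independent uniform elements of $U$, and consider the event that all transversals of the rows lie in $\cF$.
If each row has one entry, then this has probability at least $\delta$.
Lengthening a row from $1$ to $m+1$ entries raises the conditional probability, given the other rows, to the power $m+1$.
By $q$ applications of Jensen's inequality, the probability for $q$ rows of length $m+1$ is at least
\[
\delta^{(m+1)^q}\ge\exp(-3h^{45s})=n^{-o(1)}.
\]
Two entries coincide with probability $O(m^2/\sqrt n)$.
So with probability at least $\frac12\delta^{(m+1)^q}$, the event occurs and all entries are distinct.
The lemma follows by averaging over the first $m$ entries of every row.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
Let $Z$ consist of $\lceil|U|/h\rceil$ vertices of $U$ of least weight, and choose $x\in Z^4\times U^{s-4}$ uniformly at random.

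Call $x$ \emph{central} if it reaches at least $\frac23|U|^s$ tuples of $U^s$.
Let $y\in U^s$ be uniform and independent of $x$.
In each hybrid of $x$ and $y$, the entries are independent, the first four are distinct with probability $1-o(1)$, and the others are uniform in $U$.
Each hybrid is therefore bad with probability at most $1.01/s^2+o(1)$.
By Markov's inequality and $s\ge4$,
\[
\Pr(x\text{ is not central})\le 3(s+1)\frac{1.01}{s^2}+o(1)\le\frac{3.8}{s}.
\]

Let $\tau$ be the largest weight in $Z$, let $w'=\max\{w-\tau,0\}$, and let $\mu$ be the mean of $w'$ on $U$.
The function $\tau+w'$ equals $w$ outside $Z$ and lies between $w$ and $w+2s$ on $Z$.
Since $w(U)=0$, this gives $\tau+\mu\le O(1/h)$.
Call $x$ \emph{light} if $\sum_i w'(x_i)\le s\mu$, in which case
\begin{equation}\label{eq:light}
\textstyle\sum_i w(x_i)\le s(\tau+\mu)\le O(1/h).
\end{equation}
As $w'$ vanishes on $Z$, the sum $\sum_i w'(x_i)$ has mean $(s-4)\mu$.
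By Markov's inequality, $x$ is light with probability at least $4/s$.

Thus $x$ is both central and light with probability at least $1/(5s)$.
Central tuples are good, and there are $O(1)$ types.
So there is a set $\cF\subset U^s$ of at least $h^{-5}|U|^s$ central light tuples of a common type $R$.
Apply Lemma~\ref{lem:box} to $\cF$, and choose $V_i\subset A_i$ of size $hM+M\deg_R(i)$.
These clusters form an $M$-tile $T$.
Indeed, by \ref{F1}--\ref{F3} the $t$-graph $R$ is connected and aperiodic and has a perfect fractional matching $\omega_0$, so we may take $\omega=hM\omega_0+M$.
Since $T$ splits into $hM$ tuples of $\cF$ and $O(M)$ further vertices, \eqref{eq:light} gives $w(T)\le O(M)$.

By the choice of the sets $A_i$, at least $\frac12h^{-5h^{11s}}|U|^s\ge2\eta|U|^s$ tuples of $\cF$ extend $T$, and all of them are central.
Deleting at most $\log n$ vertices from $U$ destroys a proportion $O(\log n/\sqrt n)=o(\eta)$ of $U^s$.
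Hence $T$ is open in the remaining set.
\end{proof}

\subsection{Connecting tiles}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
For $y\in U^s$, write $y^v=(v,y_2,\dots,y_s)$.
Since $U$ is rich and $s\ge4$, the tuple $y^v$ is bad for at most $0.07|U|^s$ choices of $y$.
Let $\cF$ be the set of all $(x,y,x')\in U^{3s}$ such that
\begin{itemize}
\item $x$ extends $T$ and $x'$ extends $T'$,
\item both $x$ and $x'$ reach $y$, and $y^v$ is good, and
\item the $3s$ entries are distinct from each other and from $v$.
\end{itemize}
As both tiles are open, $\cF$ has density at least $\eta^2(\frac15-0.07)-O(1/|U|)\ge\eta^2/10$ in $U^{3s}$.

Consider $(x,y,x')\in\cF$.
Let $D$ be the union of the $t$-graphs $F(\cdot)$ over all hybrids of $x$ and $y$ and all hybrids of $x'$ and $y$.
It has $3s$ vertices, contains $F(x)$, $F(y)$ and $F(x')$, is aperiodic by \ref{F3}, and is connected by \ref{F4}.
Furthermore, $F(y)\cup F(y^v)$ is connected by \ref{F4} and has an edge through $v$.
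So this union has an edge $e'\notin F(y)$ that shares $t-1$ vertices with an edge $e^*\in F(y)$.
Since $F(y)$ is a component of the subgraph induced by $y$, we must have $v\in e'$.
Thus $e'$ arises from $e^*$ by replacing one vertex $i^*$ with $v$.

Name the entries of $(x,y,x')$ by their positions in $[3s]$.
Then there are $O(1)$ possibilities for $(D,e^*,i^*)$, and so one of them is shared by at least $\eta^3|U|^{3s}$ members of $\cF$.
Apply Lemma~\ref{lem:box} to these members, and choose $W_i\subset A_i$ of size $M\deg_D(i)$.
Together with $v$, the clusters $W_i$ form an exact $M$-block $C$ with reduced graph $D$, in which every edge has weight $M$.

Let $T$ have reduced graph $R$ and clusters $V_i$, and let $e\in R$.
Every $x\in W_1\times\dots\times W_s$ extends $T$.
In particular it has type $R$, and hence $e\in D$.
Each transversal of $(V_i\cup W_i)_{i\in e}$ is part of a tuple in $\prod_i(V_i\cup\{x_i\})$ for some such $x$, and is therefore an edge of $K$.
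So $C$ is linked to $T$, and by symmetry to $T'$.
\end{proof}

\subsection{The potential}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $y\in U^{s-4}$ be uniformly random, and let $E_z$ be the event that $(z,y)$ is bad.
For $u\in U$, put
\[
g_z(u)=\sum_{i=1}^{s-4}\big(\Pr(E_z)-\Pr(E_z\mid y_i=u)\big).
\]
Then $|g_z|\le s$ and $g_z(U)=0$.
Let $(p_z)$ be the probability distribution proportional to $e^{\lambda f_z(U)}$, and define $w=\sum_zp_zg_z$.

Given $X$, write $\xi=|X|/|U|$ and $\Delta_z=f_z(U\sm X)-f_z(U)$.
Conditioning on the event that $y$ avoids $X$ gives
\[
f_z(U\sm X)=\frac{\Pr(E_z)-\sum_i\Pr(E_z\text{ and }y_i\in X)+O(\xi^2)}{(1-\xi)^{s-4}}
=f_z(U)+\frac{g_z(X)}{|U|}+O(\xi^2).
\]
In particular $\lambda|\Delta_z|=O(\lambda\xi)=o(1)$.
Using $e^a\le1+a+a^2$ for $|a|\le1$ and $\log(1+a)\le a$, we obtain
\[
\Psi(U\sm X)-\Psi(U)=\frac1\lambda\log\sum_zp_ze^{\lambda\Delta_z}
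\le\sum_zp_z(\Delta_z+\lambda\Delta_z^2)=\frac{w(X)}{|U|}+O(\lambda\xi^2).
\]
This suffices, because $\lambda\xi^2\le(\log n)^4/|U|^2=o(1/|U|)$.
\end{proof}

\section{Band allocation}\label{sec:allocation}

\subsection{States}

\begin{proof}[Proof of Lemma~\ref{lem:states}]
If an edge $e'$ shares $t-1$ vertices with the image of a state, then changing one coordinate gives an adjacent state with image $e'$.
Since $R$ is connected, this proves the first assertion.

Composition with a permutation of $\ZZ_t$ preserves adjacency, and so it maps classes to classes.
Let $(x_i)$ be a closed walk of order $\ell\equiv1\bmod t$, and let $\phi_a$ be the state with $\phi_a(i)=x_i$ for $a\le i<a+t$.
Then $\phi_a$ and $\phi_{a+1}$ are adjacent, so all $\phi_a$ lie in one class $\cC_0$.
We have $\phi_0=\phi_\ell\circ\sigma$, where $\sigma(j)=j+1$, and hence $\cC_0\circ\sigma=\cC_0$.
By the first assertion, $\cC$ contains a state with the same image as $\phi_0$, so $\cC=\cC_0\circ\pi$ for some permutation $\pi$.
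Therefore $\cC$ is invariant under the $t$-cycle $\pi^{-1}\sigma\pi$.
It follows that the $t$ random vertices $\phi(j)$ have the same distribution.
Since they always enumerate $e$, this distribution is uniform on $e$.
\end{proof}

\subsection{Random lists}

\begin{proof}[Proof of Proposition~\ref{pro:allocation}]
Let $M$, $R$ and $\omega$ belong to the block, and let $V_i$ be its clusters after the deletion.
Let $J$ be the band, $N=|B|$, and $\cC$ the class of $\alpha$ and $\beta$.
As $h^2\le M/h$, we have
\begin{equation}\label{eq:sizes}
|V_i|=\sum_{e\ni i}\omega(e)+O(M/h),\qquad N=t\sum_{e\in R}\omega(e)+O(M/h),\qquad M\le N=O(hM).
\end{equation}
If there is an exceptional vertex $v$, let $R^+$ arise from $R$ by adding a vertex $*$ with cluster $V_*=\{v\}$ and the edge $(e^*\sm\{i^*\})\cup\{*\}$.
Otherwise let $R^+=R$.
By \ref{B1} and \ref{B3}, the clusters of every edge of $R^+$ form a complete collection.

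\medskip\noindent\emph{Step 1: Choosing lists.}
Cut $V(J)$ into intervals that are alternately \emph{gaps} and \emph{runs}, beginning and ending with a gap.
We take $\lfloor N/h^3\rfloor$ runs of nearly equal length, and gaps of length $|\cC|b=O(h)$.
Then each run has $(1+o(1))h^3$ vertices, and the gaps have $O(N/h^2)=O(M/h)$ vertices in total.

Independently for each run, choose an edge $e\in R$ with probability proportional to $\omega(e)$, then a uniform state $\phi\in\cC$ with image $e$, and then a uniform state $\psi$ of $R^+$ adjacent to $\phi$.
Each vertex of colour $j$ in the run receives the list $\{\phi(j),\psi(j)\}$.

Next, cut each gap into $|\cC|$ intervals of length $b$, and label them with states of $\cC$ so that consecutive labels are adjacent (or equal).
The first label is the state $\phi$ of the preceding run, or $\alpha$ if there is none.
The last label is the state $\phi$ of the following run, or $\beta$ if there is none.
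Such labels exist because $\cC$ is a class.
A vertex of colour $j$ in an interval labelled $\gamma$ receives the list $\{\gamma(j)\}$.

An edge of $J$ lies within two consecutive pieces, where a piece is a run or an interval of a gap.
So its lists come from two adjacent states, which agree on all colours but at most one.
Consequently, every choice from the lists maps every edge of $J$ onto an edge of $R^+$.
It therefore suffices to map the vertices of $J$ injectively into clusters named in their lists.
For $X\subset V(R^+)$, let $V_X=\bigcup_{i\in X}V_i$, and let $n_X$ count the vertices whose list is contained in $X$.
By Hall's theorem, the injection exists if
\begin{equation}\label{eq:Hall}
n_X\le|V_X|\qquad\text{for all }X\subset V(R^+).
\end{equation}

\medskip\noindent\emph{Step 2: Checking Hall's condition.}
If $X=V(R^+)$, then $n_X=N=|V_X|$.
If $X$ misses $V(R)$, then $n_X=0$.
Fix any other $X$, a colour $j$ and a run.
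Lemma~\ref{lem:states} and \eqref{eq:sizes} give
\[
N\Pr(\phi(j)\in X)=N\sum_{i\in X\cap V(R)}\frac{\sum_{e\ni i}\omega(e)}{t\sum_{e\in R}\omega(e)}\le|V_X|+O(M/h).
\]

We claim that some outcome $(\phi,\psi)$ has $\phi(j)\in X$ and $\psi(j)\notin X$.
By Lemma~\ref{lem:states}, coordinate $j$ takes every value in $V(R)$ on $\cC$.
So if $V(R)\not\subset X$, there is a path in $\cC$ along which this coordinate leaves $X$, and the claim follows.
Otherwise $X=V(R)$ and $R^+\ne R$.
In this case, Lemma~\ref{lem:states} gives $\phi\in\cC$ with image $e^*$ and $\phi(j)=i^*$, and we obtain $\psi$ by changing this coordinate to $*$.

Each outcome has probability $\Omega(M/N)$, since $\omega\ge M$ and there are $O(1)$ states.
Hence the list of any vertex in a run lies in $X$ with probability at most $(|V_X|+O(M/h)-\Omega(M))/N$.
Adding the $O(M/h)$ vertices of the gaps, we find that
\[
\Exp\, n_X\le|V_X|-\Omega(M).
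\]
The runs contribute independently to $n_X$, each at most $O(h^3)$.
So their total contribution has variance $O(Nh^3)=O(Mh^4)=o(M^2)$, where we use $M\ge h^6$.
The gaps always contribute $o(M)$.
By Chebyshev's inequality, $n_X\le|V_X|$ with probability $1-o(1)$.
As there are $O(1)$ sets $X$, some choice of lists satisfies \eqref{eq:Hall}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Comparison to past work}
Robustness entered the proof only through \eqref{eq:f}.
So it is enough to assume it for sets of four vertices in place of $2t$.
The paper~\cite{LS24} also determines several of the thresholds $\delta_d^{\hf}(k,t)$ and proves a separate theorem on robust Hamilton connectedness.
We have not revisited those results.

\subsection{Cluster sizes}
We made no attempt to optimise $c=1/(50s)$.
Dense random $k$-graphs show that the exponent cannot exceed $1/(k-1)$.
For blow-ups of a fixed $k$-graph, this exponent was recently attained by Mubayi~\cite{Mub26}.
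It would be interesting to know whether Theorem~\ref{thm:main} holds for clusters of size $\gamma(\log n)^{1/(k-1)}$, where $\gamma>0$ depends on $s$.

\begin{thebibliography}{99}

\bibitem{ALLR25} J.~Allsop, A.~Lamaison, R.~Lang and S.~Rathke, \emph{Spanning components and surfaces under minimum vertex degree}, arXiv:2512.24242.

\bibitem{AFH12} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.

\bibitem{AS16} N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BST09} J.~B\"ottcher, M.~Schacht and A.~Taraz, \emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os}, Math. Ann. \textbf{343} (2009), 175--205.

\bibitem{Dir52} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

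\bibitem{Erd64} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{FJ19} A.~Ferber and V.~Jain, \emph{Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs}, arXiv:1903.12207.

\bibitem{ILM24} F.~Illingworth, R.~Lang, A.~M\"uyesser, O.~Parczyk and A.~Sgueglia, \emph{Spanning spheres in Dirac hypergraphs}, arXiv:2407.06275.

\bibitem{KSS97} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{Blow-up lemma}, Combinatorica \textbf{17} (1997), 109--123.

\bibitem{KSS98} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of the Seymour conjecture for large graphs}, Ann. Comb. \textbf{2} (1998), 43--60.

\bibitem{Lan23} R.~Lang, \emph{Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{LS23} R.~Lang and N.~Sanhueza-Matamala, \emph{On sufficient conditions for spanning structures in dense graphs}, arXiv:2110.14547.

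\bibitem{LS24} R.~Lang and N.~Sanhueza-Matamala, \emph{A hypergraph bandwidth theorem}, arXiv:2412.14891.

\bibitem{LS24b} R.~Lang and N.~Sanhueza-Matamala, \emph{Blowing up Dirac's theorem}, Bull. Lond. Math. Soc. \textbf{58} (2026); arXiv:2412.19912.

\bibitem{LS25} R.~Lang and N.~Sanhueza-Matamala, \emph{Loose Hamiltonicity}, arXiv:2512.08837.

\bibitem{LR25} S.~Letzter and A.~Ranganathan, \emph{Exact supported co-degree bounds for Hamilton cycles}, arXiv:2512.07751.

\bibitem{LWZ26} H.~Lin, G.~Wang and W.~Zhou, \emph{Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense $3$-graphs}, arXiv:2607.23748.

\bibitem{McD89} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Mub26} D.~Mubayi, \emph{Large blow-ups of uniform hypergraphs}, arXiv:2611.33108.

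\bibitem{San24} M.~Sankar, \emph{The Tur\'an density of $4$-uniform tight cycles}, arXiv:2411.01782.

\bibitem{Shu26} X.~Shu, \emph{Tight Hamilton cycles in linearly quasirandom $3$-graphs}, arXiv:2607.21568.

\bibitem{WW26} Z.~Wang and S.~Wei, \emph{Blowing up the P\'osa--Seymour theorem}, arXiv:2612.03689.

\end{thebibliography}

\appendix

\section{Inheritance}\label{sec:inheritance}

As in~\cite{LS24}, Theorem~\ref{thm:degree} follows because random subsets inherit minimum degrees.
We use McDiarmid's inequality~\cite{McD89}: if $Y$ is a function of at most $s$ independent random variables, and changing one of them changes $Y$ by at most $a$, then $\Pr(Y\le\Exp Y-u)\le\exp(-2u^2/(sa^2))$ for all $u>0$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $\delta=\delta_d^{\hf}(k,t)$, and let $s$ be large in terms of $t$ and $\eps$.
Let $\sP$ consist of all $K_t(G')$, where $G'$ is an $s$-vertex $k$-graph with $\delta_d(G')\ge(\delta+\eps/2)\binom{s-d}{k-d}$.
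Then $\sP$ has a Hamilton framework.
By Theorem~\ref{thm:main}, it suffices to show that $K_t(G)$ satisfies $\sP$ $s$-robustly.

Fix distinct vertices $x_1,\dots,x_{2t}$, and choose $x_{2t+1},\dots,x_s\in V(G)$ uniformly and independently.
For a $d$-set $I\subset[s]$, let $Y_I$ count the $(k-d)$-sets $A\subset[s]\sm(I\cup[2t])$ for which $\{x_i: i\in I\cup A\}$ is an edge of $G$.
Condition on any distinct values of $x_i$ for $i\in I$.
Each $A$ is then counted with probability at least $\delta+\eps-o(1)$, so $\Exp Y_I\ge(\delta+3\eps/4)\binom{s-d}{k-d}$ as $s$ is large.
Changing one of the remaining vertices changes $Y_I$ by at most $s^{k-d-1}$.
Hence $Y_I<(\delta+\eps/2)\binom{s-d}{k-d}$ has probability at most $e^{-\gamma s}$, where $\gamma>0$ depends only on $k$ and $\eps$.

By a union bound over $I$, with probability at least $1-s^de^{-\gamma s}-o(1)\ge1-1/s^2$ the vertices $x_1,\dots,x_s$ are distinct and induce a member of $\sP$ in $K_t(G)$.
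Given that they are distinct, they form a uniformly random $s$-set containing $x_1,\dots,x_{2t}$.
This proves robustness.
\end{proof}

\end{document}
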